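# Simple Strategies in Multi-Objective MDPs: Polynomial-Time Approximation with Near-Optimal Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding a pure (non-randomized) strategy with bounded memory that meets several expected reward thresholds in a Markov decision process (MDP) is NP-hard. We show that a small slack in the thresholds and in the memory removes this hardness. For any fixed number of objectives, we give a fully polynomial-time approximation scheme on undiscounted MDPs. If a pure strategy with $K$ memory states achieves a point, the scheme finds a pure strategy that achieves it up to a factor $1\pm\varepsilon$, using logarithmically many additional bits of memory. The bound $K$ may be written in binary or be infinite. Logarithmically many additional bits are necessary unless P = NP. With $\varepsilon$ written in binary, the problem for unbounded memory is PSPACE-complete. For MDPs with a fixed discount factor, we give a polynomial-time approximation scheme that needs no additional memory.

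## 1 Introduction

*Multi-objective MDPs.* A controller for a stochastic system usually has to balance several quantities, such as time, energy and risk. The best trade-offs form the Pareto front. When strategies may randomize, the achievable points form a convex set. For a fixed number of objectives, linear programming then approximates the front in polynomial time [2, 6, 10].

*Simple strategies.* Randomization and large memory are often unwanted in practice. Delgrange, Katoen, Quatmann and Randour [3] therefore studied pure strategies with at most $K$ memory states. They showed that achievability is NP-complete for $K=1$ and two objectives. They also approximated the Pareto front through a sequence of mixed integer linear programs (MILPs), which takes exponential time in the worst case.

*Problem statement.* We ask whether the trade-offs available to simple strategies can be computed in polynomial time. There are three obstacles. The achievable set is not convex. The expected running time of an MDP can be exponential in its size, so backward induction is too slow. Finally, the resulting strategy should itself be simple.

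*Contributions.* We use the model of [3]: an infinite horizon, end components, and minimizing and maximizing objectives with individual goal sets. We assume that maximizing objectives have finite values. The Pareto algorithm of [3] assumes this of all objectives.

- **An approximation scheme (Theorem 1).** For a fixed number of objectives, every pure $K$-memory strategy can be matched up to a factor $1\pm\varepsilon$, in time polynomial in the input size and $1/\varepsilon$. The memory grows by a polynomial factor only. This also approximates the whole Pareto front, including that of all pure strategies.
- **The cost of precision (Theorem 2).** With $\varepsilon$ in binary, approximate achievability by pure strategies is PSPACE-complete. Membership holds for any number of objectives, and hardness already for two.
- **The cost of memory (Theorem 3).** A polynomial growth factor for the memory is necessary unless P = NP. An almost polynomial factor is necessary even for $K=1$.
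- **Discounted MDPs (Theorem 4).** For a fixed discount factor and a fixed additive error, the $K$-memory problem is solvable in polynomial time with no additional memory.

The main step is structural. Every pure strategy is close to a *program* of polynomial nesting depth, built from long paths, loops and stationary strategies. Such programs can be searched efficiently although their paths are exponentially long.

*Related work.* NP-hardness for discounted rewards goes back to [2, 8]. MILP methods for pure policies also appear in [17], and value iteration with rounded vectors in [13]. Khonji [12] gives an approximation scheme for finite horizons and local transitions.

The closest results are McMahan's approximation schemes for pure policies under one constraint [14] and under a fixed number of constraints [15]. They keep one objective exact, which we do not. They treat finite horizons, with an extension to discounting, and their running time is polynomial in the horizon. They do not relate the memory used to the memory needed. We are not aware of an earlier polynomial-time scheme for pure strategies in undiscounted MDPs. PSPACE-hardness was known for an unbounded number of reachability objectives [18].

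We borrow several tools: the flow polyhedron of [6, 10], geometric grids for Pareto sets [16], heavy paths [20], and the Shapley–Folkman argument [21]. Our lower bounds build on the encoding of subset sums as probabilities in [2, 3].

## 2 Preliminaries

Input numbers are rational and written in binary. The expression $[c]$ is $1$ if condition $c$ holds and $0$ otherwise.

### 2.1 MDPs and Strategies

Let $\mathcal M=\langle S,\mathit{Act},\mathbf P,s_I\rangle$ be a finite MDP, and let $\mu$ be its least positive transition probability. An action at a state is *deterministic* if it has one successor. An *end component* (EC) is a non-empty, strongly connected set of state-action pairs that is closed under successors.

We use two standard facts [1]. Under any strategy, the pairs taken infinitely often almost surely form an EC. For any target set, a single pure stationary strategy reaches it almost surely from all states where this is possible.

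A *pure strategy* maps finite paths to enabled actions. As in [3], it is *$K$-memory* if it is given by a set $M$ of at most $K$ memory states, an initial memory state, and functions $\sigma_a\colon S\times M\to \mathit{Act}$ and $\sigma_u\colon M\times S\times \mathit{Act}\to M$. The case $K=1$ gives the pure *stationary* strategies. We let $K=\infty$ stand for all pure strategies.

A *controller* is a finite graph with an initial node. Each node carries a state and an enabled action. For each successor of that pair, it has one edge to a node carrying the successor. A $K$-memory strategy yields a controller with $K|S|$ nodes. A controller with $k$ nodes yields a $(k+1)$-memory strategy, which remembers the previous node.

### 2.2 Objectives

A *query* $\mathcal Q$ consists of $\ell$ objectives. Objective $j$ has non-negative transition rewards $\mathbf R_j$ and a possibly empty goal set $G_j$. It is either *maximizing* or *minimizing*. The *value* $v(\sigma)\in[0,\infty]^\ell$ of a strategy lists, for each $j$, the expected $\mathbf R_j$-reward collected before $G_j$ is reached. Reachability probabilities are a special case.

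A vector $z$ *$\varepsilon$-dominates* $p$ if

$$z_j\ge(1-\varepsilon)p_j\ \text{ for maximizing } j,\qquad z_j\le(1+\varepsilon)p_j\ \text{ for minimizing } j .$$

A strategy *$\varepsilon$-achieves* $p$ if its value $\varepsilon$-dominates $p$. We omit $\varepsilon$ when it is $0$. An *instance* is a triple $I=\langle\mathcal M,\mathcal Q,p\rangle$ with $p\in\mathbb Q_{\ge0}^\ell$, and $|I|$ is its encoding length.

**Restriction 1 (Finite maxima).** For each maximizing objective $j$, no EC that avoids $G_j$ contains a transition with positive $\mathbf R_j$-reward.

This restriction is in force throughout. Reachability objectives always satisfy it. Minimizing objectives may have infinite value.

*Example 1.* Consider a state with two actions. Action $\alpha$ leads to a sink $g_1$ with small probability $\mu$ and otherwise loops. Action $\beta$ leads to a sink $g_2$. To reach both sinks with probability at least $1/4$, a pure strategy must play $\alpha$ at least $1/(4\mu)$ times and then switch to $\beta$. Thus both the relevant horizon and the necessary memory can be exponential in $|I|$.

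## 3 Approximating Achievability

> **Approximate Pure Bounded Multi-objective Achievability Problem (PBMA$^\approx$)**
>
> **Input:** Instance $I$, memory bound $K\in\{1,2,\dots,\infty\}$, precision $\varepsilon\in(0,1]$
>
> **Output:** A pure strategy that $\varepsilon$-achieves $p$, or "no". The answer "no" is allowed only if no pure $K$-memory strategy achieves $p$.

**Theorem 1.** *For fixed $\ell$, PBMA$^\approx$ is solvable in time polynomial in the input size and $1/\varepsilon$. The returned strategy has at most*

$$\min(K,1/\mu)\cdot\mathrm{poly}(|I|,1/\varepsilon)$$

*memory states. It is returned in a polynomial-size representation from which each move is computable in polynomial time.*

The strategy thus needs $\log_2K+O(\log(|I|/\varepsilon))$ bits of memory. If $K$ is polynomially bounded, its memory states can be listed explicitly. Example 1 shows that the term $1/\mu$ cannot be avoided for $K=\infty$.

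For the proof we assume that $1/\varepsilon$ is an integer. We replace $K$ by $\infty$ whenever $K\ge1/\mu$.

### 3.1 Normal Form

We turn $\mathcal M$ into an MDP $\mathcal N$ with total reward objectives in three steps.

1. We pass to states $(s,J)$, where $J$ contains the indices of the goal sets visited so far, including at $s$. Action $\alpha$ at $(s,J)$ earns the vector $r$ with entries $[j\notin J]\sum_t\mathbf P(s,\alpha,t)\mathbf R_j(s,\alpha,t)$.
2. We replace each action with more than two successors by a chain of binary random choices: the first successor or the rest, then the second or the rest, and so on. The auxiliary states have one action and no reward. All positive probabilities remain at least $\mu$.
3. Let $Z$ be the largest set in which every state has an action with zero reward vector and all successors in $Z$. We add a sink $\bot$ to $Z$. Every state of $Z$ gets a zero-reward action *stop* that leads to $\bot$.

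The states $(s,J)$ and their auxiliary states form *layer* $J$. Each layer has at most $n_0$ states, where $n_0$ is polynomial in $|\mathcal M|$. A path meets at most $\ell+1$ layers. Let $n\le2^\ell n_0+1$ be the number of states of $\mathcal N$. By Restriction 1, **no EC of $\mathcal N$ carries reward for a maximizing objective**.

Pure strategies of $\mathcal M$ translate to $\mathcal N$ with the same value, and a $K$-memory strategy becomes a controller with at most $Kn$ nodes. Conversely, take a controller for $\mathcal N$ with $k$ nodes. Replace *stop* by a stationary zero-reward strategy on $Z$, and contract the auxiliary nodes. This gives a controller for $\mathcal M$ with the same value and at most $k+n$ nodes. From now on we work in $\mathcal N$.

### 3.2 Stationary Building Blocks

A strategy *terminates* if it reaches $\bot$ almost surely. Let $V_u$ be the set of values of pure stationary strategies that terminate from state $u$.

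Choose $\rho\ge1$ such that all nonzero rewards lie in $[1/\rho,\rho]$. Put $D=(\ell+1)n_0$ and $U=\rho D\mu^{-D}$. Simple paths have at most $D$ steps. Hence a terminating pure stationary strategy takes at most $D\mu^{-D}$ steps in expectation, and all nonzero entries of vectors in $V_u$ lie in $[1/U,U]$.

**Lemma 1.**

(a) *If a strategy has a finite value from $u$, some point of $\operatorname{conv}V_u$ dominates that value.*

(b) *Let $\ell$ be fixed, let $1/\delta$ be a positive integer, and let $\tau\in(0,1]$. In time polynomial in $|I|$, $1/\delta$ and the encoding length of $\tau$, one can compute a set $B_u\subseteq V_u$, with corresponding strategies, that has the following property. For every $z\in\operatorname{conv}V_u$ there is $z'\in\operatorname{conv}B_u$ with*

$$z'_j\ge(1-\delta)z_j-\tau\ \text{ for maximizing } j,\qquad z'_j\le(1+\delta)z_j+\tau[z_j>0]\ \text{ for minimizing } j.$$

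*Proof.* Let $F_u$ be the polyhedron of all $y\ge0$, indexed by the state-action pairs outside $\bot$, with

$$\sum_\alpha y_{t,\alpha}=[t=u]+\sum_{t',\alpha}\mathbf P(t',\alpha,t)\,y_{t',\alpha}\qquad\text{for all } t\ne\bot .$$

The reward of $y$ is $\sum y_{t,\alpha}\,r(t,\alpha)$.

At a vertex of $F_u$, the columns in the support are linearly independent. They vanish outside the rows of states with positive outflow. So each such state uses exactly one action, and the resulting square system is nonsingular. The vertex therefore lists the expected visits of a terminating pure stationary strategy, and its reward lies in $V_u$.

A recession vector of $F_u$ is a circulation. It is supported on ECs and carries no maximizing reward. Hence the reward of any $y\in F_u$ is dominated by the reward of the convex combination of vertices in a decomposition of $y$.

(a) Let $\sigma$ have finite value. Almost surely, the EC in which it ends has zero reward, so the states of that EC lie in $Z$. In particular, there is a pure stationary $\sigma_0$ that terminates from every state visited by $\sigma$ and plays *stop* on $Z$.

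Let $\sigma_T$ follow $\sigma$ for $T$ steps and then follow $\sigma_0$. The probability of being outside $Z$ at time $T$ tends to $0$, so $v(\sigma_T)\to v(\sigma)$. The expected visits of $\sigma_T$ form a point of $F_u$. Thus $v(\sigma_T)$ is dominated by a point of $\operatorname{conv}V_u$, and compactness gives the claim.

(b) Consider the grid whose coordinates are $0$ and the numbers $\tau(1+\delta)^i$, $i\ge0$, up to the first one that is at least $U$. For each grid point, use linear programming to seek $y\in F_u$ whose reward dominates it. If $y$ exists, decompose it into vertices and a recession vector in polynomial time [19, Ch. 14]. Add the rewards of these vertices to $B_u$.

Given $z$, round its maximizing entries down and its minimizing entries up to the grid. The linear program for this grid point is feasible, and its decomposition provides $z'$. ∎

For $u\in Z$ we also include the strategy *stop*, of value $0$, in $B_u$. We call the strategies behind the sets $B_u$ *basic*.

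### 3.3 Programs

For every state-action pair, fix a *main successor* that has probability at least $1/2$. The other successor, if any, is the *side successor*. Its probability $q(u,\alpha)$ lies in $[\mu,1/2]$. For deterministic actions we set $q(u,\alpha)=0$.

**Definition 1 (Segments and programs).** A *step* $(u,\alpha,\pi)$ consists of a state, an action, and a program $\pi$ starting at the side successor. The program is omitted if $\alpha$ is deterministic. The step leads from $u$ to the main successor. A *segment* is a finite, possibly empty, sequence of consecutive steps.

A *program* has one of three forms:

- a *leaf*, which is a pure strategy of finite value;
- $A;\pi$, where the segment $A$ ends at the start of the program $\pi$;
- $A^\omega$, where the segment $A$ ends at its own start and contains an action that is not deterministic.

A segment plays its actions as long as the main successors occur. When a side successor occurs, the segment is *exited*, and control passes for good to the attached program. If no exit occurs, $A;\pi$ continues with $\pi$ and $A^\omega$ repeats $A$.

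Let $q_A$ be the probability of exiting $A$. Let $x_A$ be the expected reward earned in $A$ and in its attached programs. Then

$$\begin{aligned}
&\text{empty:} && q=0, && x=0,\\
&(u,\alpha,\pi): && q=q(u,\alpha), && x=r(u,\alpha)+q(u,\alpha)\,v(\pi),\\
&AB: && q=q_A+(1-q_A)q_B,\quad && x=x_A+(1-q_A)x_B,\\
&\text{programs:}\quad && v(A;\pi)=x_A+(1-q_A)v(\pi),\quad && v(A^\omega)=x_A/q_A .
\end{aligned}\tag{1}$$

Leaves have *rank* $0$. A segment has rank $d$ if its attached programs have rank $d-1$. The programs $A;\pi$ and $A^\omega$ have rank $d$ if $A$ has rank $d$ and $\pi$ has rank $d-1$. Prefixing an empty segment raises the rank and changes nothing else.

Put $N=Kn$ if $K$ is finite, and $N=n(\lceil1/\mu\rceil+1)$ otherwise. A program is *tame* if all its segments, at every level of nesting, have at most $2N$ steps and exit probability at most $3/4$.

**Lemma 2.** *Let $\sigma$ be a pure strategy of finite value. If $K$ is finite, let $\sigma$ be given by a controller with at most $N$ nodes. For every $L$ there is a tame program of rank $2L$ whose value dominates $v(\sigma)$, and in which every leaf other than* stop *is entered with probability at most $(2/3)^L$.*

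*Proof.* It suffices to treat $L=1$, with leaves that are *stop* or continuations of $\sigma$. The construction can then be applied again to each occurrence of a leaf.

Follow $\sigma$ along main successors, attaching to each step the continuation of $\sigma$ at the side successor. Let $\gamma_k$ be the probability that the first $k$ steps involve no exit.

*Finite $K$.* Let $k$ be the first index at which $\gamma_k\le1/2$ or a controller node repeats. Then $k\le N$.

Suppose that $\gamma_k\le1/2$. Take the first $k$ steps, followed by the continuation of $\sigma$. Since $\gamma_k\ge\gamma_{k-1}/2>1/4$, the exit probability is below $3/4$. Each leaf is entered with probability at most $1/2$.

Otherwise the $k$ steps form a prefix $A$ followed by a cycle $C$, with $q_A,q_C<1/2$. If $q_C=0$, the cycle is repeated forever with positive probability. As the value is finite, the cycle has no reward and lies in $Z$, so we take $A;\mathit{stop}$.

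If $q_C>0$, we take $A;(CC)^\omega$, where the two copies of $C$ have separate occurrences of their leaves. We have $q_{CC}<3/4$. A leaf of $A$ is entered with probability at most $1/2$. A leaf of $CC$ is entered with total probability at most

$$\frac{q_C}{1-(1-q_C)^2}=\frac1{2-q_C}\le\frac23 .$$

*Infinite $K$.* If some $\gamma_k$ is at most $1/2$, cut at the first such $k$, as above. Otherwise the walk is eventually deterministic and is followed forever with probability at least $1/2$. It then eventually earns no reward, so it reaches $Z$. We cut it there and append *stop*.

In both cases at most $\lceil1/\mu\rceil$ of the retained steps are not deterministic, because $(1-\mu)^{\lceil1/\mu\rceil}<1/2$. Now delete all cycles that consist of deterministic steps. Such a cycle is an EC, so deleting it can only improve the value. The probabilities of entering the leaves do not change. At most $N$ steps remain. ∎

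Doubling the cycle is what keeps the rank small. A single exit of a loop can be taken with probability $1$, whereas a single exit of the doubled loop cannot.

We now fix the parameters. Let $\beta$ be the minimum of $1$ and the positive entries of $p$. Put $\delta=\varepsilon/8$ and $\tau=\varepsilon\beta/16$. Let $L$ be the least integer with $(2/3)^L\le\tau/(\ell U)$, and put $d^*=2L$. This number is polynomial in the input size.

**Lemma 3.** *If a pure $K$-memory strategy achieves $p$, then a tame program of rank $d^*$ with basic leaves $(\varepsilon/4)$-achieves $p$.*

*Proof.* The strategy has finite value, by Restriction 1 and because $p$ is finite. Take the program of Lemma 2. Let $v_1,\dots,v_m$ be the values of its leaf occurrences other than *stop*, and let $w_1,\dots,w_m$ be the probabilities of entering them. Its value is $v_0+\sum_iw_iv_i$, where $v_0\ge0$ and the $w_i$ do not depend on what these leaves do. Moreover, $\sum_iw_i\le1$ and $0<w_i\le\tau/(\ell U)$.

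Apply both parts of Lemma 1 to $v_i$. This gives a convex combination $z'_i$ of values of basic strategies. Let $C_i$ be the set of values that occur in it with positive weight. Consider the non-negative solutions of

$$\sum_{b\in C_i}\lambda_{i,b}=1\quad(1\le i\le m),\qquad \sum_iw_i\sum_{b\in C_i}\lambda_{i,b}\,b=\sum_iw_iz'_i .$$

There are $m+\ell$ equations, so some solution has at most $m+\ell$ positive variables. In it, all but at most $\ell$ indices $i$ select a single $b$. Select an arbitrary $b\in C_i$ for the remaining indices. This changes each coordinate of the sum by at most $\tau$.

Replace the leaves by the selected basic strategies. The new value is at least $(1-\delta)p_j-2\tau$ for maximizing $j$, and at most $(1+\delta)p_j+2\tau$ for minimizing $j$. This suffices when $p_j>0$, and a maximizing objective with $p_j=0$ is trivially met.

If $j$ is minimizing and $p_j=0$, then coordinate $j$ vanishes in $v_0$ and in all $v_i$. It therefore vanishes in all $z'_i$ and in all members of the $C_i$. So it vanishes in the new value too. ∎

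### 3.4 Searching for a Program

Let $h=\lceil\log_2 2N\rceil$, which is polynomial in $|I|$. We write segments as binary trees. A segment of *height* $0$ is empty or a single step. A segment of height $i+1$ is a concatenation of two segments of height $i$.

A *term* is a program of rank at most $d^*$ with basic leaves whose segments are written with height $h$, or a segment occurring in such a program. Its *type* records whether it is a program or a segment, its rank and its start state. For a segment, the type also records the height and the end state. Every tame program of rank $d^*$ with basic leaves can be written as a term.

Write $a\approx_\kappa b$ if $e^{-\kappa}b\le a\le e^\kappa b$ holds entrywise. Put

$$\eta=\frac{\varepsilon}{10\,\big(\ell+1+4d^*(h+2)^2\big)} .$$

Let $\mathrm{fl}$ round each entry to $\lceil\log_2(1/\eta)\rceil+2$ significant binary digits, so that $\mathrm{fl}(a)\approx_\eta a$.

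We give each term a *label*, which approximates $v$ for a program and $(q,x)$ for a segment. The label of a leaf is $\mathrm{fl}$ of its value. For any other term, evaluate (1) on the labels of its immediate subterms and apply $\mathrm{fl}$. A term is *admissible* if every segment in it, including the term itself, has a label whose exit probability is at most $4/5$.

**Lemma 4.**

(a) *Tame programs, written as terms, are admissible.*

(b) *The label $\tilde v$ of an admissible program $\pi$ satisfies $\tilde v\approx_{\varepsilon/10}v(\pi)$.*

(c) *Nonzero label entries of admissible terms lie in $[1/\Lambda,\Lambda]$, where $\Lambda=2U(2^{h+3}/\mu)^{d^*}$.*

*Proof.* Let $q,q',\tilde q,\tilde q'\in[0,7/8]$ with $\tilde q\approx_\kappa q$ and $\tilde q'\approx_\kappa q'$. Then

$$1-\tilde q\approx_{7\kappa}1-q,\qquad \tilde q+(1-\tilde q)\tilde q'\approx_\kappa q+(1-q)q' .\tag{2}$$

For the first relation, the derivative of $\ln(1-q)$ with respect to $\ln q$ has absolute value $q/(1-q)\le7$. For the second, put $\psi=q+q'-qq'$. The derivatives of $\ln\psi$ with respect to $\ln q$ and $\ln q'$ are non-negative, and their sum is $(q+q'-2qq')/\psi\le1$. The cases $q=0$ and $q'=0$ are immediate.

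Consider a segment of height $i$ whose immediate subterms are admissible. By induction and (2), its label satisfies $\tilde q\approx_{(i+1)\eta}q$. Note that $(h+1)\eta\le1/40$. So $\tilde q\le4/5$ implies $q\le7/8$, which keeps (2) applicable in the induction. Likewise, $q\le3/4$ implies $\tilde q\le4/5$. This proves (a).

Let $E_d$ bound the error of admissible programs of rank $d$, in the sense of $\approx$. We may take $E_0=(\ell+1)\eta$; the slack is used in Sect. 4. A step of rank $d$ has error at most $E_{d-1}+\eta$ in $x$. By (1) and (2), concatenating two segments of height $i$ adds at most $7(i+1)\eta+\eta$. Forming $A;\pi$ or $A^\omega$ adds at most $7(h+1)\eta+\eta$. Hence

$$E_d\le E_{d-1}+\eta+\sum_{i=0}^h(7i+8)\eta\le E_{d-1}+4(h+2)^2\eta .$$

Thus $E_{d^*}\le\varepsilon/10$, which proves (b).

For (c), suppose that nonzero entries of rewards, and of values of rank $d-1$, lie in $[1/\Gamma,\Gamma]$. This holds with $\Gamma=U$ for $d=1$. In an admissible segment, every step is reached with probability at least $1/8$, and $q$ is either $0$ or at least $\mu$. So nonzero entries of $x$ lie in $[\mu/(8\Gamma),(2^h+1)\Gamma]$. By (1), we may use $2^{h+3}\Gamma/\mu$ in place of $\Gamma$ at rank $d$. Finally, labels differ from the true quantities by a factor below $2$. ∎

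*Proof of Theorem 1.* For every type, we compute the set of labels of admissible terms of that type and store one witness per label. We proceed by increasing rank and, within a rank, by increasing height, with programs last.

The label and the admissibility of a term with admissible subterms depend only on the outermost operation and on the labels of the immediate subterms. So each set is computed exactly by trying all operations on labels that are already stored. A witness is recorded as an operation with at most two pointers.

There are polynomially many types. By Lemma 4(c), each has at most $O(\log\Lambda/\eta)^{\ell+1}$ labels. The computation therefore takes polynomial time.

If some label of a program of rank $d^*$ at the initial state $(\varepsilon/2)$-dominates $p$, we return its witness. By Lemma 4(b), the witness $\varepsilon$-achieves $p$. Otherwise we answer "no". This is correct: if a pure $K$-memory strategy achieves $p$, then Lemmas 3 and 4 provide such a label.

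It remains to bound the memory. Control never returns from an attached program, so no stack is needed. A controller node is either a basic strategy together with a state, or a stored program together with a position in its outermost segment. There are polynomially many stored programs and at most $2^h<4N$ positions. As $N\le3n\min(K,1/\mu)$, the memory bound follows. The step at a given position is found by descending the pointers, using the stored lengths of the subsegments. ∎

## 4 The Pareto Front and the Cost of Precision

Theorem 1 extends to the whole front by the usual grid argument [16].

**Corollary 1.** *Fix $\ell$. Given $\mathcal M$, $\mathcal Q$, $K$, $\varepsilon$ and $b\in\mathbb N$, one can compute a set of pure strategies in time polynomial in the input size, $b$ and $1/\varepsilon$, with the following property. Every point with entries in $\{0\}\cup[2^{-b},2^b]$ that some pure $K$-memory strategy achieves is $\varepsilon$-achieved by a member of the set. Each member uses at most $\min(K,1/\mu)$ times polynomially many memory states.*

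*Proof.* Take the grid whose coordinates are $0$ and a geometric progression of ratio $1+\varepsilon/3$ covering $[2^{-b},2^b]$. Apply Theorem 1 with precision $\varepsilon/3$ to each grid point. An achievable point stays achievable when its maximizing entries are rounded down and its minimizing entries are rounded up. ∎

Next we determine what happens when the precision is written in binary.

> **Pure Gap Achievability Problem (PGA)**
>
> **Input:** Instance $I$ with any number of objectives, precision $\varepsilon\in(0,1]$ in binary
>
> **Output:** Yes if some pure strategy achieves $p$. No if no pure strategy $\varepsilon$-achieves $p$. Either answer is allowed otherwise.

All our lower bounds use MDPs that are acyclic apart from two sinks $g_1$ and $g_2$. The query maximizes the probabilities of reaching these sinks. We call such instances *two-sink instances*. A strategy that $\varepsilon$-achieves $\langle a,1-b\rangle$ in a two-sink instance, with $a,b\in[0,1]$, satisfies

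$$a-\varepsilon\le\Pr(\lozenge g_1)\le b+\varepsilon.\tag{3}$$

**Theorem 2.** *PGA is PSPACE-complete. Hardness holds for two-sink instances.*

*Proof.* *Membership.* Use Sect. 3 with $K=\infty$ and $B_u=V_u$. Now $\mathcal N$ may be exponentially large. However, $\log n$, $d^*$, $h$, $\log\Lambda$ and $\log(1/\eta)$ are polynomial, so types and labels have polynomial length. Membership in $Z$ is decided in polynomial space: compute a greatest fixed point within the current layer, with recursive calls for successors in later layers.

To test whether a label occurs for a type, enumerate the outermost operation and the types and labels of the immediate subterms. Then test these recursively. The recursion depth is $O(d^*h)$, so only the leaves need further attention.

We enlarge the set of leaves to the *layered* strategies. Such a strategy makes pure stationary choices in its current layer, and it leaves that layer almost surely. For each state $t$ at which it can then arrive, it continues with a layered strategy from $t$. At $\bot$ it does nothing. Every terminating pure stationary strategy is layered. The argument of Sect. 3.2 again bounds nonzero value entries by $1/U$ and $U$.

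The value of a layered strategy is $c+\sum_tc_tv_t$, where the $v_t$ are the values of its polynomially many continuations. The non-negative coefficients are computable in polynomial time from the choices in the layer. Define the label by applying this formula to the labels of the continuations and rounding. The error is at most $(\ell+1)\eta=E_0$, so Lemma 4 still holds. Labels of leaves are tested by enumerating the choices and the labels of the continuations, with recursion depth at most $\ell+1$.

*Hardness.* A *subset-sum game* has $m$ rounds. In round $i$, the universal player picks one of two numbers $A_i,B_i$. The existential player then picks one of $E_i,F_i$. She wins if the total equals a given target. Deciding whether she has a winning strategy is PSPACE-complete [7]. By subtracting the target from $A_1$ and $B_1$, we assume that it is $0$.

Let $W$ be one plus the sum of the absolute values of all the numbers. Put

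$$\nu=\frac{2^{-m}}{8W^3},\qquad\Delta=(\nu W)^3=\frac{2^{-m}\nu^2}8,\qquad\varphi(a)=1+\nu a+\frac{\nu^2a^2}2 .$$

From state $u_i$, the MDP moves to two choice states with probabilities $\varphi(A_i)/4$ and $\varphi(B_i)/4$. In either of them, the strategy picks $c\in\{E_i,F_i\}$ and moves to $u_{i+1}$ with probability $\varphi(c)/2$. All remaining probability goes to $g_2$. The initial state is $u_1$, and $u_{m+1}=g_1$.

A pure strategy is a strategy of the existential player, and it allows $2^m$ plays. For a play with total $z$, consider the product of its $\varphi$-values as a polynomial in $\nu$. It agrees with $e^{\nu z}$ up to degree two, and its coefficient of degree $d$ has absolute value at most $W^d/d!$. So it differs from $1+\nu z+\nu^2z^2/2$ by at most $\Delta$. Let $Z_1=\sum z$ and $Z_2=\sum z^2$, summed over the plays. Then

$$\Big|\,4^m\Pr(\lozenge g_1)-1-2^{-m}\big(\nu Z_1+\nu^2Z_2/2\big)\Big|\le\Delta .$$

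If the strategy is winning, then $|4^m\Pr(\lozenge g_1)-1|\le\Delta$.

Otherwise $1\le Z_2\le2^mW^2$. Since $Z_1$ is an integer, $|\nu Z_1+\nu^2Z_2/2|\ge\nu^2/2$, whether $Z_1$ is zero or not. Hence $|4^m\Pr(\lozenge g_1)-1|\ge3\Delta$.

Take $p=\langle4^{-m}(1-\Delta),\,1-4^{-m}(1+\Delta)\rangle$ and $\varepsilon=4^{-m}\Delta$. A winning strategy achieves $p$. By (3), no other strategy $\varepsilon$-achieves $p$. ∎

## 5 The Cost of Memory

We show that the additional memory in Theorem 1 is not an artifact of our method. We use two known hardness results.

- For every $\xi>0$, approximating the chromatic number of a $k$-vertex graph within a factor $k^{1-\xi}$ is NP-hard [22].
- For every $\xi>0$ there is a constant arity for which the following is NP-hard ([4], in the form stated in [5]). One is given $\mathrm{poly}(k)$ constraints over an alphabet of size $2^{O((\log k)^{1-\xi})}$. One must distinguish satisfiable systems from systems in which every assignment satisfies at most a fraction $2^{-(\log k)^{1-\xi}}$ of the constraints.

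**Theorem 3.** *Let $0<\xi<1$ and assume P $\ne$ NP. No algorithm solves PBMA$^\approx$ on two-sink instances in time polynomial in the input size and $1/\varepsilon$ while meeting either of the following guarantees.*

(a) *The returned strategy has at most $K|S|^{1-\xi}$ memory states.*

(b) *For $K=1$, the returned strategy has at most $2^{(\log(|I|/\varepsilon))^{1-\xi}}$ memory states.*

*Proof.* (a) Take a graph with $k$ vertices and chromatic number $\chi$. Let $T$ contain the ordered pairs $(s,t)$ of vertices that are equal or adjacent. Give $(s,t)$ the weight $2k+[s=t]$. The total weight $W$ is at most $3k^3$.

The MDP moves from $s_I$ to a state $s$ and then to a state $\hat t$, so that the pair $(s,t)\in T$ occurs with probability proportional to its weight. At $\hat t$, action *yes* leads to $g_1$ and action *no* leads to $g_2$. There are $2k+3$ states. Put $a=(2k^2+k)/W$, $p=\langle a,1-a\rangle$ and $\varepsilon=1/(4k^3)$.

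Suppose that a pure strategy plays *yes* on the set $Y\subseteq T$, and that $Y$ contains $d$ pairs of the form $(s,s)$. By (3), the strategy $\varepsilon$-achieves $p$ only if $2k|Y|+d=2k^2+k$. As $0\le d\le k$, this means that $Y$ consists of exactly the pairs $(s,s)$. Conversely, this choice of $Y$ achieves $p$.

For such a strategy, let $c(s)$ be the memory state after leaving $s$. If $s$ and $t$ are adjacent, the action at $\hat t$ is *no* with memory $c(s)$ and *yes* with memory $c(t)$. So $c$ is a proper coloring. Conversely, given a proper coloring $c$, store $c(s)$ and play *yes* at $\hat t$ exactly when the stored color is $c(t)$. The least memory needed is therefore $\chi$, both to achieve and to $\varepsilon$-achieve $p$.

Run the algorithm for $K=1,\dots,k$. The least $K$ for which it returns a strategy satisfies $K\le\chi\le K(2k+3)^{1-\xi}$. This contradicts the hardness of approximating $\chi$.

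(b) Apply the second hardness result with $\xi/2$. Let there be $m$ constraints of arity $e$ over the alphabet $\{1,\dots,\Gamma\}$. We may assume that each constraint on its own is satisfiable. Put

$$C=me\Gamma^3,\qquad\nu=\frac1{4C},\qquad w(a)=1+\nu^2a\le2,\qquad f(a)=\frac{a+\nu a^2}{2\Gamma}\le1 .$$

The MDP first moves to a uniformly random constraint. There the strategy picks a satisfying assignment $(a_1,\dots,a_e)$ of its variables. For each $i\le e$, this action leads to the state of the $i$-th variable with probability $w(a_i)/(4e)$, and to $g_1$ with probability $(2-w(a_i)f(a_i))/(4e)$. At a variable, the strategy picks a symbol $b$ and reaches $g_1$ with probability $f(b)$. All remaining probability goes to $g_2$.

Fix a pure strategy. For each of the $me$ pairs of a constraint and a position, let $a$ be the symbol picked at the constraint and $b$ the symbol then picked at the variable. Summing over these pairs gives

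$$\Pr(\lozenge g_1)-\frac12=\frac1{4me}\sum w(a)\big(f(b)-f(a)\big)=\frac{c_0+c_1\nu+c_2\nu^2+c_3\nu^3}{8\Gamma me},$$

where

$$c_0=\sum(b-a),\quad c_1=\sum(b^2-a^2),\quad c_2=\sum a(b-a),\quad c_3=\sum a(b^2-a^2).$$

These are integers of absolute value at most $C$. So the numerator has absolute value at least $\nu^2/2$ unless $c_0=c_1=c_2=0$. In that case $\sum(b-a)^2=c_1-2c_2=0$.

Put $p=\langle1/2,1/2\rangle$ and $\varepsilon=\nu^2/(32\Gamma me)$. By (3), a strategy that $\varepsilon$-achieves $p$ has $b=a$ for every pair.

A satisfying assignment gives a stationary strategy that achieves $p$. Conversely, suppose that a $K'$-memory strategy $\varepsilon$-achieves $p$. It uses at most $K'$ symbols at each variable. Choosing one of them uniformly and independently for each variable satisfies each constraint with probability at least $(K')^{-e}$.

For a system in the second case of the hardness result, this forces $K'\ge2^{(\log k)^{1-\xi/2}/e}$. Since $|I|/\varepsilon$ is polynomial in $k$, this exceeds the guarantee for large $k$. The algorithm would thus distinguish the two cases. ∎

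Part (a) uses the convention of [3] that the memory is updated before the successor state is seen. Part (b) does not depend on this convention.

## 6 Discounted MDPs without Additional Memory

Now consider rewards $r(s,\alpha)\in[0,1]^\ell$ and a discount factor $\gamma\in(0,1)$. Put $H=1/(1-\gamma)$. The value of a strategy is

$$v(\sigma)=(1-\gamma)\,\mathrm E_\sigma\Big[\sum_{t\ge0}\gamma^t\,r(s_t,\alpha_t)\Big].$$

**Theorem 4.** *For finite $K$ and $\varepsilon\in(0,1]$, there is a deterministic algorithm with running time $(|I|K)^{O(\ell H^2/\varepsilon^2)}$ that does one of the following. It returns a pure $K$-memory strategy that misses each threshold of $p$ by at most $\varepsilon$, or it correctly reports that no pure $K$-memory strategy achieves $p$.*

Unless P = NP, the running time cannot be made polynomial in $|I|$, $K$ and $1/\varepsilon$, even for fixed $\gamma$. Indeed, in the instances of Theorem 3(a) the only decision is taken at time $2$, so discounting merely rescales the values.

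It is known that a randomized stationary strategy splits into a mixture of pure stationary ones [9]. We use an explicit mixture, whose weights resemble those of the Markov chain tree theorem, and we bound its variance.

For a randomized stationary strategy $\pi$, put $d(\pi)=\det(\mathrm{Id}-\gamma\mathbf P_\pi)$, which is positive. For pure stationary $\sigma$, define

$$\mathcal D_\pi(\sigma)=\frac{d(\sigma)}{d(\pi)}\prod_s\pi(s,\sigma(s)).$$

**Lemma 5.** *$\mathcal D_\pi$ is a probability distribution, and the mean of $v(\sigma)$ under it is $v(\pi)$. Let $\pi'$ arise from $\pi$ by fixing an action $\alpha_s$ at each state $s$ of a set $X$. The event that $\sigma$ makes these choices has probability $\frac{d(\pi')}{d(\pi)}\prod_{s\in X}\pi(s,\alpha_s)$. If this probability is positive, conditioning on the event yields $\mathcal D_{\pi'}$.*

*Proof.* By Cramer's rule, both $d(\pi)$ and $d(\pi)v_j(\pi)$ are determinants whose row $s$ is the $\pi(s,\cdot)$-average of the rows for the individual actions. Expanding row by row gives the first two claims. The others follow by comparing the formulas for $\mathcal D_\pi$ and $\mathcal D_{\pi'}$. ∎

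*Proof of Theorem 4.* By the memory product of [3], which leaves $\gamma$ unchanged, we may assume $K=1$.

A *run* $\omega$ is obtained by halting after each action with probability $1-\gamma$. Its expected length is $H$. If $f(\omega)$ is the reward of its last action, then the value of a strategy is the mean of $f$. Put $\theta=\varepsilon^2/(2\ell H)$ and $T=\lceil H\ln(2\ell/\varepsilon^2)\rceil$.

*Finding a nearly pure strategy.* Enumerate all sets $X$ of at most $H/\theta$ states, together with an action for each state in $X$. For each choice, use the discounted flow linear program to seek a randomized stationary $\pi$ with three properties:

- it achieves $p$;
- it plays the given actions on $X$;
- it visits each state outside $X$ at most $\theta$ times per run in expectation.

If a pure stationary strategy achieves $p$, then the states that it visits more than $\theta$ times in expectation give a feasible choice. So we may report failure if no choice is feasible. Otherwise let $\pi$ be a solution and put $z=v(\pi)$.

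*Rounding.* For pure stationary $\sigma$, define

$$\Psi(\sigma)=\mathrm E_{\omega\sim\sigma}\Big[\,[|\omega|\le T]\,\big(f(\omega)-z\big)\cdot\big(v(\sigma)-z\big)\Big].$$

Without the factor $[|\omega|\le T]$, this would equal $\|v(\sigma)-z\|_2^2$. Hence the two differ by at most $\ell\gamma^T\le\varepsilon^2/2$.

Draw $\sigma$ from $\mathcal D_\pi$, and then draw $\omega$ under $\sigma$. Let $\pi_\omega$ be $\pi$ with the actions of $\omega$ fixed at the states of $\omega$. The probability of $\omega$ is the same for all $\sigma$ that agree with it, and it is zero for the others. By Lemma 5, the law of $\sigma$ given $\omega$ is $\mathcal D_{\pi_\omega}$. Therefore

$$\mathrm E\,\Psi(\sigma)=\mathrm E\Big[\,[|\omega|\le T]\,\big(f(\omega)-z\big)\cdot\big(v(\pi_\omega)-z\big)\Big].\tag{4}$$

The strategies $\pi$ and $\pi_\omega$ differ in at most $|\omega|$ states, all outside $X$. A run under $\pi$ meets one of these states with probability at most $\theta|\omega|$. So each entry of $v(\pi_\omega)-z$ has absolute value at most $\theta|\omega|$, and (4) is at most $\ell\theta H=\varepsilon^2/2$.

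By Lemma 5, formula (4) also applies after any set of actions has been fixed, with the same vector $z$. It can be evaluated exactly by enumerating the runs of length at most $T$. So we can fix the actions one state at a time without increasing the conditional mean of $\Psi$. We end with a pure stationary $\sigma$ that satisfies $\Psi(\sigma)\le\varepsilon^2/2$, and hence $\|v(\sigma)-z\|_2\le\varepsilon$.

Both $H/\theta$ and $T$ are $O(\ell H^2/\varepsilon^2)$, which gives the running time. ∎

## 7 Conclusion

For a fixed number of objectives, the trade-offs of pure bounded-memory strategies can be approximated in fully polynomial time, at the price of logarithmically many bits of memory. This price is optimal up to a constant factor unless P = NP. It disappears when the discount factor and the additive error are fixed. Exponentially high precision makes the problem for unbounded memory PSPACE-complete.

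Our polynomials have large degree, and we have not implemented the algorithms. We also do not cover maximizing objectives that violate Restriction 1.

## References

1. Baier, C., Katoen, J.-P.: Principles of Model Checking. MIT Press (2008)
2. Chatterjee, K., Majumdar, R., Henzinger, T.A.: Markov decision processes with multiple objectives. STACS (2006)
3. Delgrange, F., Katoen, J.-P., Quatmann, T., Randour, M.: Simple strategies in multi-objective MDPs. TACAS (2020); arXiv:1910.11024
4. Dinur, I., Fischer, E., Kindler, G., Raz, R., Safra, S.: PCP characterizations of NP: toward a polynomially-small error-probability. Comput. Complexity 20 (2011)
5. Dinur, I., Harsha, P., Kindler, G.: Polynomially low error PCPs with polyloglog $n$ queries via modular composition. STOC (2015); arXiv:1505.06362
6. Etessami, K., Kwiatkowska, M., Vardi, M.Y., Yannakakis, M.: Multi-objective model checking of Markov decision processes. Log. Methods Comput. Sci. 4(4) (2008)
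7. Fearnley, J., Jurdziński, M.: Reachability in two-clock timed automata is PSPACE-complete. ICALP (2013); arXiv:1302.3109
8. Feinberg, E.A.: Constrained discounted Markov decision processes and Hamiltonian cycles. Math. Oper. Res. 25 (2000)
9. Feinberg, E.A., Rothblum, U.G.: Splitting randomized stationary policies in total-reward Markov decision processes. Math. Oper. Res. 37 (2012)
10. Forejt, V., Kwiatkowska, M., Norman, G., Parker, D., Qu, H.: Quantitative multi-objective verification for probabilistic systems. TACAS (2011)
11. Forejt, V., Kwiatkowska, M., Parker, D.: Pareto curves for probabilistic model checking. ATVA (2012)
12. Khonji, M.: A fully polynomial time approximation scheme for constrained MDPs and stochastic shortest path under local transitions. arXiv:2204.04780 (2022)
13. Mandow, L., Pérez-de-la-Cruz, J.L., Pozas, N.: Multi-objective dynamic programming with limited precision. J. Global Optim. 82 (2022)
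14. McMahan, J.: Deterministic policies for constrained reinforcement learning in polynomial time. arXiv:2405.14183 (2024)
15. McMahan, J.: Polynomial-time approximability of constrained reinforcement learning. arXiv:2502.07764 (2025)
16. Papadimitriou, C.H., Yannakakis, M.: On the approximability of trade-offs and optimal access of web sources. FOCS (2000)
17. Perny, P., Weng, P., Goldsmith, J., Hanna, J.P.: Approximation of Lorenz-optimal solutions in multiobjective Markov decision processes. UAI (2013)
18. Randour, M., Raskin, J.-F., Sankur, O.: Percentile queries in multi-dimensional Markov decision processes. Formal Methods Syst. Des. 50 (2017)
19. Schrijver, A.: Theory of Linear and Integer Programming. Wiley (1986)
20. Sleator, D.D., Tarjan, R.E.: A data structure for dynamic trees. J. Comput. Syst. Sci. 26 (1983)
21. Starr, R.M.: Quasi-equilibria in markets with non-convex preferences. Econometrica 37 (1969)
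22. Zuckerman, D.: Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. Theory Comput. 3 (2007)
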